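# Unique and rate-optimal identification of spatiotemporal systems from a single patch of data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider evolution equations whose right-hand side is a sum of unknown functions of the field and its derivatives. Under a natural independence condition on the terms, an arbitrarily small patch of one generic solution determines the equation locally if and only if each function has fewer arguments than the patch has dimensions. Every derivative of the law is then given by a local formula. For the Swift–Hohenberg ansatz of Voss, Bünner and Abel we find all ambiguities. For additive equations of order $m$ with functions of high smoothness $\beta$, we show that $n$ measurements with noise level $\sigma$ give the error $(\sigma^2/n)^{\beta/(2\beta+2m+1)}$. The exponent depends neither on the dimension nor on the number of terms, and it is optimal for parabolic equations.

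---

The evolution law of a spatially extended system often has to be inferred from one recording of its dynamics. Voss, Bünner and Abel [1] proposed to write the law as a sum of arbitrary functions of differential expressions and to fit these with the ACE algorithm [2]. Their evidence was numerical. They noted that the inference need not be unique, and conjectured that more data can make up for more noise.

Much of the later work uses a finite dictionary of known terms [3]. There are consistency results for its weak formulation [4], and identifiability results for linear equations [5] and for dictionary coefficients from a single experiment [6]. For unrestricted smooth laws, Scholl *et al.* [7] showed that uniqueness requires the observed features to have dense range; Ref. [8] relates this to chaos. Individual nonlinear terms can be recovered from families of boundary experiments [9], and nonparametric rates are known for ordinary differential equations [10].

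These results do not cover the setting of Ref. [1], where eighteen features carrying unknown functions are observed on a two-dimensional surface. The classical rates for additive regression [11] do not apply either, since they assume a joint density of the features. Features confined to a surface may satisfy hidden additive relations. Statisticians call this concurvity [12], and geometers speak of abelian relations of a web [13].

In this letter we show that a generic solution satisfies no such relations except those that hold for every field. We first derive a reconstruction formula and deduce uniqueness and stability. We then treat the example of Ref. [1], and finally determine the optimal dependence on noise. The formula is in the spirit of Gromov's algebraic inversion of generic differential operators [14], and its proof differentiates a family of relations as in Terracini's lemma. The prolongation in Theorem 2 is classical in web geometry [13], and compactness of conditional expectations already underlies Ref. [2]. The estimator is of the smooth-and-match type [15].

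Let $u(x,t)$ be a scalar field, $x\in\mathbb R^d$. Write $ju=(\partial_x^\mu u)_{|\mu|\le m}\in\mathbb R^M$, with coordinates $z_\mu$ on $\mathbb R^M$. An *ansatz* is a list of polynomial maps $O_i:\mathbb R^M\to\mathbb R^{q_i}$, $1\le i\le K$, and the model is

$$\partial_tu=F_\Phi(ju),\qquad F_\Phi=\sum_{i=1}^K\Phi_i\circ O_i, \tag{1}$$

with unknown functions $\Phi_i$. Put $q=\max q_i$. Ref. [1] has $q=1$ and also transforms $\partial_tu$, which we include in the example below. We consider two kinds of smooth data near a point $y=0$ of $\mathbb R^D$.

- **(S)** A snapshot of $u$ and $\partial_tu$. Here $y=x$ and $D=d$.
- **(T)** A space–time patch of a solution of $\partial_tu=G(ju)$, with $G$ smooth. Here $y=(x,t)$ and $D=d+1$. We assume that $\partial G/\partial z_\mu\ne0$ at $ju(0)$ for some $|\mu|\ge2$.

Write $Z=ju$, $z^*=Z(0)$ and $X_i=O_i\circ Z$. In both cases the Taylor series of $Z$ is determined by the sequence $a=(\partial_x^\mu u(0))_{\mu\in\mathbb N^d}$. Let $\phi$ list all derivatives $\partial^\nu\Phi_i(X_i(0))$. By the chain rule,

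$$\partial_y^\alpha\big[(\partial_z^\gamma F_\Phi)\circ Z\big](0)=\ell_{\alpha\gamma}(a)\,\phi . \tag{2}$$

The row $\ell_{\alpha\gamma}$ has finitely many nonzero entries, each a smooth function of finitely many entries of $a$. We call $a$ *regular* if every finite family of these rows has constant rank near $a$ in the product topology, and if the same holds for each one-term ansatz $O_i$ and $(O_i,O_j)$.

There are countably many families and rank is lower semicontinuous, so the regular sequences form a dense $G_\delta$ set. In case (S), and in case (T) with analytic $G$, regularity says that countably many nonzero analytic functions of finitely many entries do not vanish at $a$. It therefore holds almost surely if every finite set of entries has a joint density. If, moreover, the solution is smooth up to $t=0$ and analytic for $t>0$ on a connected domain, one regular initial point makes almost every point $(x,t)$ regular.

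**Theorem 1.** *Let $a$ be regular and $q<D$. For each multi-index $\gamma$ there is a linear differential operator $\mathcal R_\gamma$ near $y=0$, with smooth coefficients that are rational in the derivatives of $u$, such that*

$$(\partial_z^\gamma F_\Phi)\circ Z=\mathcal R_\gamma[F_\Phi\circ Z]\qquad\text{for all smooth }\Phi. \tag{3}$$

*The hypothesis $q<D$ may be replaced by $\operatorname{rank}dX_i<D$ near $0$ for all $i$.*

For the true law, the right-hand side is $\mathcal R_\gamma\partial_tu$. The data thus give the derivatives of the law in all $M$ directions, although they explore at most $D$ of them.

The proof uses an elimination lemma. Let $\mathbb F$ be the fraction field of the formal power series ring $\mathbb R[[y]]$, and let $\mathcal D$ be the ring of differential operators in $x$ with coefficients in $\mathbb F$. Orders add under multiplication in $\mathcal D$. It has the Ore property: for $A\ne0$ and any $A'$ there are $Q\neq0$ and $Q'$ with $QA'=Q'A$. Indeed, on pairs of operators of order at most $k$, the left $\mathbb F$-linear map $(Q,Q')\mapsto QA'-Q'A$ goes from dimension $2\binom{k+d}{d}$ to dimension $\binom{k+O(1)}{d}$, and so has a kernel for large $k$.

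In case (S) we call every series $w$ *admissible*. In case (T) we require $\partial_tw=\Lambda w$, where $\Lambda=\sum_\mu(\partial_{z_\mu}G)(Z)\,\partial_x^\mu$ has order at least two.

**Lemma.** *Let $0\ne L\in\mathcal D$. Take finitely many $A_r\in\mathcal D$ and nonzero vector fields $V_r$ in $y$ with coefficients in $\mathbb F$. There are a differential operator $E$ in $y$ and a nonzero $\tilde L\in\mathcal D$ such that $EA_rg=0$ whenever $V_rg=0$, and $ELw=\tilde Lw$ for all admissible $w$.*

*Proof.* We remove the terms one at a time, ignoring those with $A_r=0$. If $V_r$ contains no $\partial_t$, choose $Q\ne0$ with $QA_r=Q'V_r$ and apply $Q$. This removes term $r$ and replaces $L$ and the other $A_s$ by $QL\ne0$ and $QA_s$. We treat all such terms first, which settles case (S).

Normalize the remaining fields to $V_r=\partial_t+Y_r$ with $Y_r$ spatial. The commutator $[V_r,A_r]$ lies in $\mathcal D$ and has order at most that of $A_r$. Hence $Q[V_r,A_r]=Q'A_r$ with $Q\ne0$ and $\operatorname{ord}Q'\le\operatorname{ord}Q$. The operator $QV_r-Q'$ removes term $r$. The other terms keep their form, because

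$$V_rA_sg=\big([V_r,A_s]+A_s(Y_r-Y_s)\big)g\qquad\text{if }V_sg=0 .$$

On admissible $w$, the operator $L$ is replaced by $QL\Lambda+Q[V_r,L]+QLY_r-Q'L$. The first summand has strictly larger order than the others, so the sum is nonzero. ∎

*Proof of Theorem 1.* Let $\mathcal L$ be the span of the rows $\ell_{\alpha0}(a)$. We prove by induction on $|\gamma|$ that all $\ell_{\alpha\gamma}(a)$ lie in $\mathcal L$. Assume this for some $\gamma$. Let $\phi$ be any sequence annihilated by $\mathcal L$, and regard it as a tuple $\Phi$ of formal series. By linear duality it suffices to show that the operator

$$L=\sum_{|\mu|\le m}\big((\partial_{z_\mu}\partial_z^\gamma F_\Phi)\circ Z\big)\,\partial_x^\mu$$

is zero.

Let $b$ be the sequence of derivatives of a polynomial in $x$, and put $a_s=a+sb$. The derivative $w$ of the corresponding formal field at $s=0$ is admissible, with this polynomial as its initial value.

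Fix $k$. For some $k'$, the rows $\ell_{\alpha\gamma}(a)$ with $|\alpha|\le k$ lie in the span of the $\ell_{\alpha0}(a)$ with $|\alpha|\le k'$. By regularity this inclusion persists at $a_s$ for small $s$, and the latter rows have constant rank. So $\phi$ extends to a smooth curve $\phi_s$ in their kernel. Realize the entries of $\phi_s$ up to order $k+k'+|\gamma|+1$ by polynomials $\Phi^s$. Then $(\partial_z^\gamma F_{\Phi^s})\circ Z_s=O(|y|^{k+1})$, and differentiation at $s=0$ gives

$$Lw+(\partial_z^\gamma F_{\dot\Phi})\circ Z=O(|y|^{k+1}). \tag{4}$$

The second term is a finite sum of products $A_rg_r$. Here $A_r$ is a series independent of $k$ and $\dot\Phi$, and $g_r$ is a function of one $X_i$. Since $dX_i$ has rank less than $D$, a nonzero formal vector field annihilates all functions of $X_i$.

Suppose $L\ne0$. Apply the lemma, and clear denominators in $E$ and $\tilde L$ by multiplying on the left. Applying $E$ to (4) gives $\tilde Lw=O(|y|^{k+1-\operatorname{ord}E})$ for every $k$, so $\tilde Lw=0$. In case (T), divide $\tilde L$ by the highest power of $t$ common to its coefficients and set $t=0$. In either case we obtain a nonzero operator in $x$ that annihilates every polynomial. This is impossible, as one sees by applying it to $x^\mu$, where $\partial_x^\mu$ is one of its terms of lowest order. The induction is complete.

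In particular, $\ell_{0\gamma}(a)$ is a finite combination of independent rows $\ell_{\alpha0}(a)$. By regularity the same rows serve at all nearby points $y$. Their entries are polynomials in the derivatives of $Z$, so Cramer's rule gives (3). ∎

We now pass to nonsmooth functions and to a full neighborhood of $z^*$. Assume that $K\ge2$ and that the ansatz is *separated*: the Jacobian of $(O_i,O_j)$ at $z^*$ has rank $q_i+q_j$ whenever $i\ne j$. For $q=1$ this just says that the features have pairwise independent gradients.

Let $\mathcal N$ be the space of tuples $\Theta$ of analytic germs with $F_\Theta\equiv0$ near $z^*$. Such *identities* do not change the equation. For a ball $B$ centered at $0$, put $I_i=X_i(B)$ and $\mathcal H=\bigoplus_iL^2(I_i)$.

**Theorem 2.** *Let $a$ be regular, the ansatz separated, and $B$ sufficiently small.*

*(a) If $q<D$, then $\mathcal N$ is finite-dimensional. Every locally integrable $\Phi$ with $F_\Phi\circ Z=0$ in $B$ agrees almost everywhere on the sets $I_i$ with an element of $\mathcal N$.*

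*(b) If $q\ge D$, there is a smooth $\Phi$ with $F_\Phi\circ Z=0$ near $0$ and $dF_\Phi(z^*)\neq0$.*

*(c) If $q_i+q_j\le D$ for all $i\ne j$, there are a ball $W\subset\mathbb R^M$ about $z^*$ and constants $\varepsilon,C,C'>0$ such that*

$$\|F_\Phi\|_{L^2(W)}\le C\operatorname{dist}_{\mathcal H}(\Phi,\mathcal N)\le C'\|F_\Phi\circ\tilde Z\|_{L^2(2B)} \tag{5}$$

*for all locally square-integrable $\Phi$ and all maps $\tilde Z$ with $\|\tilde Z-Z\|_{C^1(2B)}\le\varepsilon$.*

*Proof.* Let $O$ be one of the maps $O_i$ or $(O_i,O_j)$, and put $X=O\circ Z$. By regularity, $dX$ has constant rank near $0$. We first claim:

$$X\text{ is a submersion at }0\text{ if it has at most }D\text{ components.} \tag{6}$$

Otherwise its rank is less than $D$, and $\psi\circ X=0$ near $0$ for some $\psi$ with $d\psi(X(0))\ne0$. Theorem 1 for the one-term ansatz $O$ gives $d(\psi\circ O)(z^*)=0$, contrary to separation.

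(a) Put $k=K-1$ and fix $i$. Evaluate the $k$th derivative $\nabla^kF_\Phi$ on vectors $v_j\in\ker dO_j$, one for each $j\ne i$. The only term containing a $k$th derivative of an unknown function is $\nabla^k\Phi_i$, evaluated on the vectors $dO_iv_j$. By separation these vectors are arbitrary. So we can solve for all $k$th derivatives, and $U=\big((\partial^\nu\Phi_i)\circ O_i\big)_{i,\,|\nu|<k}$ satisfies

$$\partial_{z_\mu}U=\mathsf A_\mu U+\mathsf B_\mu\nabla^kF_\Phi \tag{7}$$

near $z^*$, with analytic matrices independent of $\Phi$. By (3), the vector $U\circ Z$ obeys

$$\nabla_y(U\circ Z)=\mathsf A'\,(U\circ Z)+\mathcal R'[F_\Phi\circ Z] \tag{8}$$

on a fixed neighborhood of $0$, with a smooth matrix $\mathsf A'$ and a differential operator $\mathcal R'$. The $X_i$ are submersions by (6), so mollification extends (8) to locally integrable $\Phi$ in the sense of distributions.

Suppose $F_\Phi\circ Z=0$ in $B$. Then (8) is homogeneous, and repeated use of it puts $U\circ Z$ in every local Sobolev space. Thus $\Phi_i$ is smooth on $I_i$, and by Theorem 1 all derivatives of $F_\Phi$ vanish at $z^*$. The Taylor series of $U$ therefore solves the homogeneous system (7). Integration along complex rays shows that it is determined by $U(z^*)$ and converges in a fixed ball. Composing with analytic local sections of the $O_i$, we see that the Taylor series of $\Phi$ converges on fixed balls to some $\Theta\in\mathcal N$.

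The same argument shows that $\mathcal N$ is finite-dimensional and that its elements have a common domain. For $\Phi-\Theta$, the homogeneous system (8) has zero data at $0$. Its solution therefore vanishes in $B$.

(b) Let $q_1\ge D$. If $\operatorname{rank}dX_1<q_1$, take $\Phi_1=\psi$ with $\psi\circ X_1=0$ and $d\psi\ne0$, and let the other functions vanish. Otherwise $X_1$ is a local diffeomorphism, so the first component of $X_2$ is a function of $X_1$. In both cases separation gives $dF_\Phi(z^*)\ne0$.

(c) The first inequality holds for small $W$ because the $O_i$ are submersions. For the second, we may assume by (6) that all $(X_i,X_j)$ are submersions on $\overline{2B}$.

Every value in $\overline{I_i}$ is taken by $X_i$ at some $p\in\overline B$ with $X_j(p)\in I_j$ for all $j\ne i$. This is clear for values in $I_i$. For other values, $p$ lies on the sphere $\partial B$ and the level set of $X_i$ is tangent to the sphere there. Since $\ker dX_i+\ker dX_j=\mathbb R^D$, the level set of $X_j$ through $p$ is not tangent, and so it enters $B$.

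By compactness there are continuous weights $\chi_i\ge0$, compactly supported in

$$\{y\in2B:\ X_j(y)\in I_j\text{ for all }j\ne i\},$$

such that the image of $\chi_i\,dy$ under $X_i$ has a density $\rho_i\ge c>0$ on $I_i$. Its image under $(X_i,X_j)$ has a continuous density $\rho_{ij}$. By change of variables, these densities depend continuously, in the supremum norm, on $Z\in C^1$.

If (5) fails, there are $Z^n\to Z$ in $C^1$ and $\Phi^n$ such that

$$\Phi^n\perp\mathcal N,\qquad\|\Phi^n\|_{\mathcal H}=1,\qquad g_n=F_{\Phi^n}\circ Z^n\to0\ \text{ in }L^2(2B).$$

Here we have subtracted an element of $\mathcal N$, which leaves $g_n$ unchanged. Any weak limit $\Phi$ in $\mathcal H$ satisfies $F_\Phi\circ Z=0$ in $B$, as one sees by pushing test functions forward under $X_i^n=O_i\circ Z^n$. By (a) and orthogonality, $\Phi=0$.

Multiply $g_n$ by $\chi_i\cdot(1_{I_i}\Phi_i^n)\circ X_i^n$ and integrate. This gives

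$$\int_{I_i}\rho_i^n(\Phi_i^n)^2+\sum_{j\ne i}\int_{I_i\times I_j}\rho_{ij}^n\,\Phi_i^n\otimes\Phi_j^n\longrightarrow0 .$$

The cross terms tend to zero, since the kernels converge uniformly to kernels of compact operators. Hence $\|\Phi^n\|_{\mathcal H}\to0$, a contradiction. ∎

As an example we take the Swift–Hohenberg equation in the plane,

$$\partial_tu=\big[r-(\nabla^2+k^2)^2\big]u-u^3=G(ju).$$

The ansatz of Ref. [1] equates $\Phi_0(\partial_tu)$ to a sum of functions of the fifteen entries of $ju$ and of the products $uu_{x_1}$, $uu_{x_2}$, $u_{x_1}u_{x_2}$. We account for $\Phi_0$ by adding the feature $O_0=G$. The enlarged ansatz is separated wherever $uu_{x_1}u_{x_2}\ne0$. Periodic solutions are analytic for $t>0$, so for generic smooth initial data Theorem 2 applies at almost every $(x,t)$, already in case (S). Every local solution of the regression problem with zero residual is therefore an analytic identity in $z$.

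These identities are easily listed. Differentiating with respect to the two coordinates $\partial_{x_1}^4u$ and $\partial_{x_2}^4u$ gives $\Phi_0''=0$. After subtracting a multiple of the true equation we may take $\Phi_0=0$. Differentiating with respect to $u$ and $u_{x_1}$ shows that the function $\psi$ of their product satisfies $\psi'(p)+p\psi''(p)=0$. So it is a multiple of $\log|p|$ plus a constant, and likewise for the other two products. Once these logarithms are split, what remains is a sum of functions of distinct coordinates, and each must be constant.

Thus, up to additive constants, the local solutions are exactly the linear combinations of the true equation and the three identities

$$\log|fg|=\log|f|+\log|g|,\qquad\{f,g\}\subset\{u,u_{x_1},u_{x_2}\},\quad f\ne g .$$

No amount of data removes this ambiguity from the individual functions. It does not affect the identified equation, and it disappears if the three products are dropped.

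We now turn to noise, in case (T). Let $u^0$ be a smooth solution of (1) with smooth, compactly supported functions $\Phi^0$. Assume that it satisfies the hypotheses of Theorem 2(c) at $0$, and write $Z^0=ju^0$, $X_i^0=O_i\circ Z^0$. Fix an integer $\beta\ge3D+5m$ and put $\|\Phi\|_\beta^2=\sum_i\|\Phi_i\|^2_{H^\beta(\mathbb R^{q_i})}$. Fix $R>\|\Phi^0\|_\beta$.

For a space–time cube $\Omega$ centered at $0$, let $\mathcal C$ be the class of pairs $(\Phi,u)$ that solve (1) in $\Omega$ and satisfy

$$\|\Phi\|_\beta\le R,\qquad\|ju-Z^0\|_{H^\beta(\Omega)}\le\varepsilon .$$

No initial or boundary data are given. We observe

$$v_l=u(y_l)+\sigma\xi_l$$

at the $n$ points of a cubic grid of mesh $\delta\asymp n^{-1/D}$ in $\Omega$. The $\xi_l$ are independent standard Gaussians, and $\sigma\ge\sigma_0>0$ may be arbitrarily large. Put $N=n/\sigma^2$.

**Theorem 3.** *For every sufficiently small $\Omega$ there are $\varepsilon>0$, a ball $W\subset\mathbb R^M$ about $z^*$, and an estimator $\hat\Phi$ defined by a convex least-squares problem, such that for large $N$*

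$$\sup_{\mathcal C}\ \mathbb E\,\|F_{\hat\Phi}-F_\Phi\|_{L^2(W)}^2\le C\,N^{-2\beta/(2\beta+2m+q)}. \tag{9}$$

*Suppose also that the equation is parabolic of order $m$ at $z^*$, that is,*

$$\operatorname{Re}\sum_{|\mu|=m}\partial_{z_\mu}F_{\Phi^0}(z^*)\,(\mathrm i\xi)^\mu<0\qquad\text{for all real }\xi\ne0 .$$

*Then the maximal risk of every estimator is at least a positive constant times the right-hand side of (9).*

Below, constants do not depend on $n$, $\sigma$ or the pair in $\mathcal C$. We put $J=N^{1/(2\beta+2m+q)}$. We shall use the local estimate

$$\|\psi\circ X\|_{H^\beta}\le C\|\psi\|_{H^\beta} \tag{10}$$

for maps $X$ that are $H^\beta$-close to a smooth submersion. To verify it, expand by the chain rule. If all derivatives of $X$ in a term have order below $\beta-D/2$, they are bounded, and the derivative of $\psi$ is estimated in $L^2$ by change of variables. Otherwise exactly one has higher order. It lies in $L^2$, and all other factors have order at most $D/2+1$ and are bounded.

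*Proof of the upper bound.* Choose a ball $B$ as in Theorem 2(c) for $Z^0$, with $3B\subset\Omega$. Choose closed balls $I_i'\subset I_i$ about $X_i^0(0)$. Then choose a ball $B'\subset B/3$ about $0$ such that $X_i^0(\overline{3B'})$ lies in the interior of $I_i'$. Take $\varepsilon$ so small that these inclusions, and (5) for both $B$ and $B'$, hold uniformly for $Z=ju$ in the class. Let $\chi\in C_c^\infty(3B')$ satisfy $0\le\chi\le1$ and $\chi=1$ on $2B'$.

*Smoothing.* Take a kernel $\kappa\in C_c^\infty(\mathbb R^D)$ with integral one and vanishing moments of orders $1,\dots,\beta$. Put

$$\hat u(y)=\delta^D\sum_lv_l\,h^{-D}\kappa\big((y-y_l)/h\big),\qquad h=N^{-1/(4D+8m)},\qquad\hat Z=j\hat u .$$

The field $u$ is bounded in $C^s$ with $s=\beta-D$. For derivatives of order at most $m$ on $2B$, the convolution error is $O(h^{s-m})$. By Poisson summation the quadrature error is $O(h^{-m}(\delta/h)^s)$. Since $\delta=O(h^2)$ and $s-m\ge2D+4m$, the bias is $O(N^{-1/2})$.

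The corresponding derivatives of $e=\hat u-\mathbb E\hat u$ have variance $O(N^{-1}h^{-D-2m})=O(N^{-3/4})$. By the Gaussian maximal inequality they are uniformly $O(N^{-3/8}\sqrt{\log N})$ outside an event of probability $O(1/N)$. That event contributes $O(1/N)$ to the risk, since our estimator will be bounded. On its complement, with $\eta=N^{-4/11}$,

$$|\hat Z-Z|+|\partial_t\hat u-\partial_tu|=o(\eta)\qquad\text{on }2B .$$

*The estimator.* Let $\hat\Phi$ be the minimizer of least norm of

$$\int\chi\,\big(\partial_t\hat u-F_\Psi(\hat Z)\big)^2\quad\text{subject to}\quad\|\Psi\|_\beta\le R,\quad\sup_{2B}\big|\partial_t\hat u-F_\Psi(\hat Z)\big|\le\eta .$$

Set $\hat\Phi=0$ if the constraints cannot be met. On the good event the true $\Phi$ meets them. Put $\Delta=\hat\Phi-\Phi$ and $g=F_\Delta\circ Z$.

*A preliminary bound.* The constraints give $|g|\le C\eta$ on $2B$. By (5), $\|\Delta-\Theta\|_{\mathcal H}\le C\eta$ for some $\Theta\in\mathcal N$. As $\mathcal N$ is finite-dimensional, $\Delta_i-\Theta_i$ is bounded in $H^\beta(I_i')$. Interpolation bounds it by $C\eta^{3/4}$ in $H^{\beta/4}(I_i')\subset C^1(I_i')$. Therefore

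$$|F_\Delta(\hat Z)-g|\le C\eta^{7/4}\qquad\text{on }\operatorname{supp}\chi . \tag{11}$$

The residual $r=\partial_t\hat u-F_\Phi(\hat Z)$ is $O(\eta)$. Since $\eta^2\le N^{-1/2}$, Taylor's formula gives

$$r=Pe+O(N^{-1/2}),\qquad P=\partial_t-\sum_\mu(\partial_{z_\mu}F_\Phi)(Z)\,\partial_x^\mu .$$

Minimality gives $\int\chi F_\Delta(\hat Z)^2\le2\int\chi\,r\,F_\Delta(\hat Z)$. Put $A^2=\int\chi g^2$. Using (11) and $\eta^{11/4}=1/N$, we obtain

$$A^2\le4\int e\,P^*(\chi g)+CAN^{-1/2}+C/N . \tag{12}$$

*The stochastic term.* Introduce the Hilbert norm

$$\|\Psi\|_*^2=\int\chi\,(F_\Psi\circ Z)^2+J^{-2\beta}\|\Psi\|_\beta^2$$

and the map $T\Psi=\chi\cdot(F_\Psi\circ Z)$. With respect to $\|\cdot\|_*$, the map $T$ has norm at most $1$ into $L^2$. By (10) it has norm at most $CJ^\beta$ into $H^\beta$, hence at most $CJ^m$ into $H^m$.

As a map into $H^m$, it also factors boundedly through the restrictions $H^\beta(\mathbb R^{q_i})\to H^m(I_i')$. Their $l$th singular values are $O(l^{-(\beta-m)/q})$. Thus the singular values of $T$ satisfy

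$$s_l\le C\min\big(J^m,\ J^\beta l^{-(\beta-m)/q}\big),\qquad\sum_ls_l^2\le CJ^{2m+q}.$$

For deterministic $f$ supported in $2B$, the Cauchy–Schwarz inequality gives $\mathbb E(\int ef)^2\le C\|f\|_{L^2}^2/N$. Also, $P^*$ is bounded from $H^m$ to $L^2$. Let $\Xi$ be the dual norm of the random functional $\Psi\mapsto\int e\,P^*T\Psi$. Summing over an orthonormal basis gives

$$\mathbb E\,\Xi^2\le CJ^{2m+q}/N=CJ^{-2\beta}.$$

Since $\|\Delta\|_*\le A+2RJ^{-\beta}$, inequality (12) yields $A^2\le C(\Xi^2+J^{-2\beta})$. Applying (5) for $B'$ proves (9). It also proves the same bound for the individual functions modulo $\mathcal N$. ∎

*Proof of the lower bound.* Let $q_1=q$, and note that $q\le d$. The rows (2) of case (S) are among those of case (T). So (6), applied in case (S), shows that $\nabla_xX_1^0$ has rank $q$. Near $0$ there is thus a smooth spatial vector field $Y$ with $YX_1^0=(1,0,\dots,0)$.

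For small $\Omega$, take a cutoff $\zeta$ equal to one on $\Omega$, supported where $Y$ is defined and the linearization $\Lambda$ of $G=F_{\Phi^0}$ at $u^0$ is parabolic. Extend $\Lambda$ to a uniformly parabolic operator with smooth coefficients on a spatial torus, for $|t|\le1$. Let $w=Sf$ solve $\partial_tw=\Lambda w+f$ with $w=0$ at $t=-1$.

Maximal parabolic regularity [16] states that $\|jSf\|_{L^2}\le C\|f\|_{L^2}$, and likewise for the adjoint problem. Differentiating the equation, and using duality, we obtain for $f$ supported in $\operatorname{supp}\zeta$

$$\|jSf\|_{H^k}\le C_k\|f\|_{H^k},\qquad\|Sf\|_{L^2}\le C\|f\|_{L^2_tH_x^{-m}} . \tag{13}$$

Fix a nonzero $\varphi\in C_c^\infty(\mathbb R^q)$ and a small $c>0$. In a closed cube inside $O_1(W)$, place a number of order $J^q$ of disjointly supported bumps $\varphi(J(\cdot-p_l))$. For each binary vector $\omega$ put

$$H_\omega=cJ^{-\beta-m}\sum_l\omega_l\,\varphi(J(\cdot-p_l)),\qquad\psi_\omega=\partial_1^mH_\omega .$$

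Then $\|\psi_\omega\|_{H^\beta}\le Cc$ and $\|\psi_\omega\|_{C^k}\le CcJ^{k-\beta}$ for $k\le\beta$.

Let $\mathcal Q(p)=G(Z^0+p)-G(Z^0)-dG(Z^0)p$, and consider the equation

$$f=\zeta\Big[\mathcal Q(jSf)+\psi_\omega\big(O_1(Z^0+jSf)\big)\Big]. \tag{14}$$

By (10) and (13), for small $c$ the right-hand side preserves a ball of radius $O(c)$ in $H^\beta$. On this ball, which is closed in $L^2$, it is an $L^2$ contraction with constant $O(c)$. Let $f$ be the fixed point and $w=Sf$. Then $u^0+w$ solves (1) exactly in $\Omega$, with $\Phi_1^0$ replaced by $\Phi_1^0+\psi_\omega$. For small $c$ this pair belongs to $\mathcal C$.

Equation (14) gives $\|f\|_{L^2}\le CcJ^{-\beta}$. By interpolation, $\|jw\|_\infty\le C\|f\|_{H^D}\le CcJ^{D-\beta}$. Inserting both bounds into (14),

$$\|f-\zeta\,\psi_\omega\circ X_1^0\|_{L^2}\le CcJ^{D-2\beta}\le CcJ^{-\beta-m}.$$

Moreover $\psi_\omega\circ X_1^0=Y^m(H_\omega\circ X_1^0)$. So the second estimate in (13) gives $\|w\|_{L^2}\le CcJ^{-\beta-m}$.

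By Sobolev's inequality on each grid cell, the Kullback–Leibler divergence between the data for $\omega$ and for $\omega=0$ is

$$\frac1{2\sigma^2}\sum_lw(y_l)^2\le CN\big(\|w\|_{L^2}^2+\delta^{2D}\|w\|_{H^D}^2\big)\le Cc^2J^q .$$

The Varshamov–Gilbert bound provides at least $\exp(c_1J^q)$ vectors $\omega$, including $0$, whose laws are at mutual $L^2(W)$ distance at least $c_2cJ^{-\beta}$. Here $c_1,c_2>0$ do not depend on $c$. For small $c$, Fano's inequality [17] shows that every estimator has error at least half this distance, with probability bounded below, for one of these laws. ∎

The three theorems give the following requirements on the data.

1) For additive laws in two or more space dimensions, one generic snapshot with its time derivative suffices. Neither chaos nor a large domain is needed.

2) In one space dimension a local snapshot does not suffice, but a generic space–time patch does. This covers the Kuramoto–Sivashinsky equation. The order condition in (T) cannot be dropped: for $\partial_tu=\partial_xu$, all features are functions of $x+t$.

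3) The error bound depends on noise and sample size only through $\sigma^2/n$, which proves the conjecture of Ref. [1] for the class $\mathcal C$. For additive fourth-order equations such as the Swift–Hohenberg equation, the optimal error is $(\sigma^2/n)^{\beta/(2\beta+9)}$, whatever the number of redundant terms.

In conclusion, a generic $D$-dimensional patch identifies a separated ansatz, on a full neighborhood in the space of features, precisely when every unknown function has fewer than $D$ arguments. The results are local, their constants are not explicit, and the smoothness threshold in Theorem 3 has not been optimized. When $q<D$ but $q_i+q_j>D$ for some pair, we have proved uniqueness and the reconstruction formula, but the optimal noise dependence remains open.
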